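\documentclass[11pt]{amsart}
\usepackage[centering,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal T}
\newcommand{\w}{\mathfrak w}
\newcommand{\ch}{\mathscr C}

\begin{document}

\title{Whittaker functions and unique subwords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the formula of Lee, Lenart and Liu for the coefficients of Demazure atoms in an Iwahori--Whittaker function. A Leibniz rule writes every coefficient as a sum over subwords, and under either of their two conditions this sum has a single term. The proof needs neither Deodhar's inequality nor lexicographic shellability. The same method shows that the conditions are necessary for the formula, and recovers their equivalence, which is due to Muthiah and Pusk\'as.
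\end{abstract}

\maketitle

\section{Introduction}

By the Casselman--Shalika formula, a spherical Whittaker function on a $p$-adic group is an irreducible character of the dual group times a deformed Weyl denominator. The spherical function is a sum of Iwahori--Whittaker functions, which are computed by Demazure--Lusztig operators \cite{BBL}. Lee, Lenart and Liu \cite{LLL} studied the expansion of these summands in Demazure characters, or equivalently in Demazure atoms. The purpose of this paper is to give a simpler proof of their main theorem.

Let $\Phi\supset\Phi_+$ be the roots and the positive roots of a complex simple Lie algebra, $P$ its weight lattice, $W$ its Weyl group, and $v$ an indeterminate. Each $\alpha\in\Phi$ gives three operators on $\mathcal O_v=\mathbb C(v)\otimes\mathbb C[P]$, all preserving $\mathbb Z[v][P]$:
\[
\partial_\alpha=\frac{1-e^{-\alpha}s_\alpha}{1-e^{-\alpha}},\qquad
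D_\alpha=\partial_\alpha-1,\qquad
\T_\alpha=(1-ve^{-\alpha})\partial_\alpha-1 .
\]
Composing along a reduced word for $w\in W$, one obtains $D_w$ and $\T_w$. For a dominant weight $\lambda$, the Iwahori--Whittaker function is $\T_we^\lambda$ and the Demazure atom is $D_we^\lambda$. The coefficients of interest are defined by
\begin{equation}\label{def-c}
\T_w=\sum_{x\le w}c_{w,x}D_x,\qquad c_{w,x}\in\mathcal O_v .
\end{equation}
Conditions (A) and (B) in the following statement are recalled at the beginning of Section~\ref{sec-main}.

\begin{theorem}[{\cite[Theorems 1.1 and 5.5]{LLL}}]\label{thm-main}
Let $x\le w$. Suppose that Condition {\rm (A)} or {\rm (B)} holds, with reduced word $w=s_1\cdots s_n$, where $s_i=s_{\alpha_i}$ for simple roots $\alpha_i$, and with indices $i_1<\dots<i_d$. Put
\[
\beta_i=s_1\cdots\hat s_{i_1}\cdots\hat s_{i_2}\cdots\alpha_i,\qquad i=1,\dots,n,
\]
where the product runs over the $s_j$ with $j<i$ and $j\notin\{i_1,\dots,i_d\}$. Then
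\[
c_{w,x}=(1-ve^{-\beta_1})\cdots\T_{\beta_{i_1}}\Bigl(\cdots\T_{\beta_{i_d}}\bigl(\cdots(1-ve^{-\beta_n})\bigr)\cdots\Bigr).
\]
That is, $c_{w,x}=Y_1\cdots Y_n(1)$, where $Y_i=\T_{\beta_i}$ for $i\in\{i_1,\dots,i_d\}$, and $Y_i$ is multiplication by $1-ve^{-\beta_i}$ otherwise.
\end{theorem}

The only earlier proof we know is the one in \cite{LLL}. It sets up a three-case recursion for $c_{w,x}$, and then shows in four lemmas that each condition survives the removal of the first letter of the word. Those lemmas rely on two substantial theorems: Deodhar's inequality, and the lexicographic shellability of Bruhat order.

Here we write $c_{w,x}$, for every $x\le w$, as a signed sum over the subwords with Demazure product $x$, and show that under (A) or (B) there is only one such subword. Its term is $Y_1\cdots Y_n(1)$. The conditions never have to be passed to shorter words, and the subword property is the only fact about Bruhat order that enters. Section~\ref{sec-AB}, which is not needed for the theorem, shows that each condition says precisely that $x$ has a unique reduced subword. This recovers the theorem of Muthiah and Pusk\'as \cite[Appendix]{LLL}. We also prove there that the formula fails whenever the conditions do, as was observed experimentally in \cite[Section 5.3]{LLL}.

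Several ingredients have precedents. Iterating a Leibniz rule is a standard device in Schubert calculus; see \cite[Theorem 3.6]{GZ}, and \cite[Section 4.2]{FGX} for cohomological Demazure--Lusztig operators. One step of our iteration amounts to \cite[Lemma 3.3]{LLL}. The two relations in our Lemma~\ref{lem-key} are the ones that select the cases of the recursion in \cite{LLL}, and what changes is their proof. Under (B), our argument is the familiar greedy construction of the rightmost reduced subword \cite[Section 3]{MR}, \cite[Section 3.1]{P}. Under (A), a least counterexample takes the place of Deodhar's inequality. Deciding membership in a subword letter by letter is the usual recursion for subword complexes \cite{KM,P}. It is also used in \cite{PB}, where unique reduced subwords arise in a different problem.

\section{Description of the problem}

For simple roots $\alpha$, the operators $\T_\alpha$ satisfy the braid relations, and so do their specializations $D_\alpha$ at $v=0$; see \cite{BBL}. Thus $\T_w$ and $D_w$ are well defined. Since $D_\alpha^2=-D_\alpha$, for a simple reflection $s$ and $y\in W$ we have
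\begin{equation}\label{dem}
D_sD_y=\begin{cases}D_{sy}&\text{if } sy>y,\\ -D_y&\text{if } sy<y.\end{cases}
\end{equation}
Over the fraction field of $\mathcal O_v$, the operator $D_x$ is a combination of the automorphisms $y\le x$ in which $x$ has a nonzero coefficient. Hence the $D_x$ are linearly independent, and to compute the $c_{w,x}$ it is enough to exhibit one expansion of the form \eqref{def-c}.

From now on we fix $x\le w$ and a reduced word $\w=s_1\cdots s_n$ for $w$, with $s_i=s_{\alpha_i}$. A \emph{subword} is identified with its set of positions $J\subseteq[1,n]$. We write $s_J$ and $D_J$ for the products of the $s_j$ and of the $D_{\alpha_j}$ over $j\in J$, in increasing order. The \emph{Demazure product} $\delta(J)\in W$ is defined as follows: $\delta(\emptyset)=e$, and if $i$ precedes all elements of $J$, then $\delta(\{i\}\cup J)$ is the longer of $\delta(J)$ and $s_i\delta(J)$. So $\delta(J)$ is the product of a subword of $J$, and it equals $s_J$ when $J$ is reduced. By \eqref{dem},
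\begin{equation}\label{DJ}
D_J=(-1)^{|J|-\ell(\delta(J))}D_{\delta(J)} .
\end{equation}

\section{Expansion over subwords}

For $J\subseteq[1,n]$, set
\begin{equation}\label{cJ}
c_J=X_1\cdots X_n(1),\qquad
X_i=\begin{cases}(1-ve^{-\alpha_i})s_i&\text{if } i\in J,\\ \T_{\alpha_i}&\text{if } i\notin J.\end{cases}
\end{equation}

\begin{prop}\label{prop-sum}
For every $x\le w$,
\begin{equation}\label{sum}
c_{w,x}=\sum_{J:\ \delta(J)=x}(-1)^{|J|-\ell(x)}c_J .
\end{equation}
\end{prop}

\begin{proof}
The operator $D_\alpha=(e^\alpha-1)^{-1}(1-s_\alpha)$ satisfies $D_\alpha(fg)=D_\alpha(f)g+s_\alpha(f)D_\alpha(g)$. As $\T_\alpha=(1-ve^{-\alpha})D_\alpha-ve^{-\alpha}$, it follows that
\[
\T_\alpha(f\cdot g)=\T_\alpha(f)\cdot g+(1-ve^{-\alpha})s_\alpha(f)\cdot D_\alpha(g).
\]
Use this rule to apply $\T_{\alpha_n},\dots,\T_{\alpha_1}$ in turn to $1\cdot g$, and let $J$ record the steps at which the second term is taken. The result is $\T_w(g)=\sum_Jc_J\cdot D_J(g)$. Now substitute \eqref{DJ}.
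\end{proof}

\section{Good words and chains in Bruhat order}

\subsection{Subwords}
We use the subword property in the following form \cite[Sections 1.4 and 2.2]{BB}. Every word has a reduced subword with the same product; and, given a reduced word for $y$, one has $u\le y$ if and only if $u$ is the product of one of its subwords. The next lemma is a version of the standard lifting property \cite{D}.

\begin{lemma}\label{lem-lift}
Let $u\le y$, and let $s$ be a simple reflection with $u<su$. Then

{\rm (i)} $u\le sy$;

{\rm (ii)} $su\le y$ or $su\le sy$.

\noindent The same holds with $s$ multiplying on the right.
\end{lemma}

\begin{proof}
Let $z$ be the shorter of $y$ and $sy$, and take a reduced word for $sz$ beginning with $s$. It contains a reduced word for $u$, which avoids the first letter because $u<su$. Hence $u\le z<sz$ and $su\le sz$. The right-hand version follows by taking inverses.
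\end{proof}

\subsection{Good words and chains}
Let $\lambda_{x,\w}$ be the increasing list of the positions $i$ such that $x\le s_1\cdots\hat s_i\cdots s_n$. Bump and Nakasuji \cite{BN} call $\w$ a \emph{good word} for $x$ if deleting all these positions leaves a word for $x$.

A maximal chain $\ch$ from $w$ down to $x$ amounts to deleting $d=\ell(w)-\ell(x)$ letters from $\w$, one at a time, so that every word obtained is reduced and the last one represents $x$. Its \emph{label} $\lambda(\ch)$ lists the deleted positions in the order of deletion, and $\lambda(\ch)^*$ is the reversed list. Exactly one chain $\ch^+_{x,\w}$ has an increasing label, and exactly one chain $\ch^-_{x,\w}$ has a decreasing label \cite{BW}. For Theorem~\ref{thm-main}, this fact serves only to name the chains in the hypotheses.

\section{Main result}\label{sec-main}

The two conditions of \cite{LLL} ask that $\w$ can be chosen so that, respectively,

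\medskip

(A) $\lambda_{x,\w}=\lambda(\ch^-_{x,\w})^*=(i_1,\dots,i_d)$;

(B) $\lambda(\ch^+_{x,\w})=\lambda(\ch^-_{x,\w})^*=(i_1,\dots,i_d)$.

\medskip

\noindent In both cases $K=[1,n]\setminus\{i_1,\dots,i_d\}$ is a reduced subword for $x$. For $1\le i\le n+1$, put
\[
w_i=s_i\cdots s_n,\qquad x_i=s_{K\cap[i,n]} .
\]
Thus $x_1=x$, and $x_i$ equals $s_ix_{i+1}$ if $i\in K$ and $x_{i+1}$ if $i\notin K$.

\subsection{A lemma on good words and chains}

\begin{lemma}\label{lem-key}
Assume that $\w$ satisfies {\rm (A)} or {\rm (B)}. Then

{\rm (i)} $x_{i+1}<s_ix_{i+1}$ for all $i\in[1,n]$;

{\rm (ii)} $x_p\not\le w_{p+1}$ for all $p\in K$.
\end{lemma}

\begin{proof}
(i) The chain $\ch^-_{x,\w}$ deletes letters from right to left, so it passes through the subword $[1,i]\cup K$. This subword is therefore reduced, and so is its part from position $i$ on.

(ii) Suppose not, and let $p\in K$ be least with $x_p\le w_{p+1}$.

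\emph{Case} (A). For $i\le p$ put $y_i=s_i\cdots\hat s_p\cdots s_n$, so that $x_p\le y_p$. Suppose that $i<p$ and $x_{i+1}\le y_{i+1}$. By (i), we may apply Lemma~\ref{lem-lift} with $s=s_i$. If $i\notin K$, it gives $x_i\le y_i$. If $i\in K$, it gives $x_i\le y_i$ or $x_i\le y_{i+1}\le w_{i+1}$, and the minimality of $p$ excludes the latter. By descending induction $x\le y_1$. So $p\in\lambda_{x,\w}$, contradicting $p\in K$.

\emph{Case} (B). For $j\ge p$ put $u_j=s_{K\cap[p,j]}$, so that $u_n=x_p\le s_{p+1}\cdots s_n$. Suppose that $j>p$ and $u_j\le s_{p+1}\cdots s_j$. The chain $\ch^+_{x,\w}$ passes through the subword $K\cup[j,n]$, which is therefore reduced. Hence $u_{j-1}<u_{j-1}s_j$, and in particular $u_{j-1}\le u_j$. The right-hand version of Lemma~\ref{lem-lift}(i) gives $u_{j-1}\le s_{p+1}\cdots s_{j-1}$. By descending induction $s_p=u_p\le e$, which is absurd.
\end{proof}

\subsection{Main theorem}

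\begin{proof}[Proof of Theorem~\ref{thm-main}]
We claim that $K$ is the only subword with Demazure product $x$. Let $\delta(J)=x$ and put $z_i=\delta(J\cap[i,n])$, so that $z_i\le w_i$ and $z_1=x_1$. Suppose that $z_i=x_i$ for some $i\le n$.
\begin{itemize}
\item If $i\notin K$, then $z_i<s_iz_i$ by Lemma~\ref{lem-key}(i). Hence $i\notin J$ and $z_{i+1}=z_i=x_{i+1}$.
\item If $i\in K$, then $z_i\ne z_{i+1}$ by Lemma~\ref{lem-key}(ii). Hence $i\in J$ and $z_{i+1}=s_iz_i=x_{i+1}$.
\end{itemize}
By induction $J=K$. So \eqref{sum} reads $c_{w,x}=c_K$.

It remains to move the reflections in $c_K=X_1\cdots X_n(1)$ to the right. Put $\pi_i=s_{K\cap[1,i-1]}$, so that $\beta_i=\pi_i\alpha_i$. Conjugation by $\pi_i$ takes $e^{-\alpha_i}$ to $e^{-\beta_i}$ and $\T_{\alpha_i}$ to $\T_{\beta_i}$. Hence $\pi_iX_i=Y_i\pi_{i+1}$ for all $i$, and
\begin{equation}\label{cK}
c_K=Y_1\cdots Y_n\,\pi_{n+1}(1)=Y_1\cdots Y_n(1).
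\end{equation}
This proves the theorem.
\end{proof}

\subsection{Conditions (A) and (B)}\label{sec-AB}
The identity \eqref{cK} holds for any reduced subword $K$ for $x$. Thus statement (iv) below is the formula of Theorem~\ref{thm-main}.

\begin{prop}\label{prop-eq}
Let $K$ be a reduced subword of $\w$ for $x$, with complement $\{i_1<\dots<i_d\}$. The following are equivalent:

{\rm (i)} $\w$ satisfies {\rm (A)} with these indices;

{\rm (ii)} $\w$ satisfies {\rm (B)} with these indices;

{\rm (iii)} $K$ is the only reduced subword of $\w$ for $x$;

{\rm (iv)} $c_{w,x}=c_K$.
\end{prop}

\begin{proof}
We have shown that each of (i) and (ii) implies (iv).

(iv)$\Rightarrow$(iii). At $v=1$ we have $\T_\alpha=-e^{-\alpha}s_\alpha$. In terms of the positive roots $\theta_i=s_1\cdots s_{i-1}\alpha_i$, this gives
\[
(-1)^{|J|}c_J\big|_{v=1}=(-1)^n\prod_{i\in J}(1-e^{-\theta_i})\prod_{i\notin J}e^{-\theta_i}.
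\]
As in Billey's localization formula \cite{Bi}, positivity of these roots rules out cancellation. Indeed, set $e^{-\alpha}=1/2$ for every simple root $\alpha$. All terms of \eqref{sum} become nonzero real numbers of the same sign, so (iv) forces $K$ to be the only index in that sum.

(iii)$\Rightarrow$(ii). Both chains $\ch^\pm_{x,\w}$ end at a reduced subword for $x$, which must be $K$.

(iii)$\Rightarrow$(i). Since (ii) holds, Lemma~\ref{lem-key} is available, and we need only show that $\lambda_{x,\w}$ is the complement of $K$. If $p\in\lambda_{x,\w}$, then some reduced subword for $x$ avoids $p$, so $p\notin K$. If $p\notin K$, then $x_p=x_{p+1}\le w_{p+1}$. The induction in Case (A) of Lemma~\ref{lem-key} now applies, with part (ii) of that lemma replacing the minimality of $p$, and gives $p\in\lambda_{x,\w}$.
\end{proof}

\begin{rmks}
(i) Uniqueness of the reduced subword is preserved when $\w$ is reversed and $x$ is inverted. It is therefore also equivalent to $\lambda_{x,\w}=\lambda(\ch^+_{x,\w})$. This gives all of \cite[Conjecture 5.8]{LLL}, first proved by Muthiah and Pusk\'as.

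(ii) A good word alone does not suffice for the formula. In type $G_2$, with simple reflections $s$ and $t$, take $\w=ststs$ and $x=s$. Then $\lambda_{x,\w}=(1,2,4,5)$, so $\w$ is good, but $x$ has three reduced subwords.
\end{rmks}

\end{document}
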